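# The exact complexity of rational synthesis against subgame-perfect equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-cooperative rational synthesis, a system commits to a strategy and must win in every equilibrium that the other players can then form. For subgame-perfect equilibria, the problem was known to lie between PSPACE and 2EXPTIME. We prove that it is 2EXPTIME-complete for safety, Büchi, co-Büchi and parity objectives, and EXPTIME-complete for reachability objectives. With parity objectives and a fixed number n ≥ 5 of environment players, it is PSPACE-complete. We also close the corresponding gaps for Nash equilibria.

## 1. Introduction

Non-cooperative rational synthesis was introduced by Kupferman, Perelli and Vardi [13]. Player 0, the system, announces a strategy in a game on a finite graph. Players 1,…,n respond with a Nash equilibrium (NE) or a subgame-perfect equilibrium (SPE). The question is whether the system has a strategy that wins against every such response. We call the two problems *NE-synthesis* and *SPE-synthesis*.

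### Previous results

The best bounds we know for SPE-synthesis are due to Bruyère, Raskin, Reynouard and Van Den Bogaard [4].

- For parity objectives, the problem is PSPACE-hard and in 2EXPTIME. Their algorithm is exponential in the graph and doubly exponential in n.
- For fixed n, it is NP-hard, coNP-hard and in EXPTIME.
- For fixed n and reachability objectives, it is in P.

NE-synthesis was studied by Condurache, Filiot, Gentilini and Raskin [7]; see also [8]. It is PSPACE-complete for reachability, safety, Büchi and co-Büchi objectives. For parity, Rabin, Streett and Muller objectives, it was known to be PSPACE-hard and in EXPTIME. For parity objectives and fixed n, it was known to be NP-hard, coNP-hard and in PSPACE.

### New results

**Theorem A.** SPE-synthesis is 2EXPTIME-complete for each of safety, Büchi, co-Büchi and parity objectives.

**Theorem B.** SPE-synthesis is EXPTIME-complete for reachability objectives. It is solvable in time $|G|^{O(1)}2^{O(n^2)}$ on a game $G$.

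**Theorem C.** Fix n. For parity objectives, SPE-synthesis is in PSPACE, and it is PSPACE-complete if n ≥ 5. It is in P for safety, Büchi and co-Büchi objectives, and for parity objectives with a fixed number of priorities.

**Theorem D.** NE-synthesis is PSPACE-complete for parity, Rabin, Streett and Emerson–Lei objectives. Hardness holds for parity objectives and n = 5.

In particular, safety is unconditionally harder than reachability under subgame perfection, although the two have the same complexity under Nash equilibria. We do not determine the exact complexity for parity objectives with n ≤ 4.

### Method

We borrow the language of levels from the cooperative synthesis of Bloem, Ehlers and Könighofer [1], which does not consider rational environments. They view a system as a tree. A *level* describes which combinations of objectives are enforced below a node and which remain possible. The system may switch levels during a play, and their construction is correct because every branch has only finitely many switches.

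Our levels are families of payoffs that must not arise in equilibrium. For Nash equilibria, levels can be made monotone, as in [1] (Section 8). For SPEs they are not monotone. With reachability objectives, an ordinal potential nevertheless shows that finitely many switches per branch suffice, which saves one exponential (Section 3). With safety objectives, new obligations can be forced infinitely often. We use them to store an exponentially long tape (Section 5).

## 2. Preliminaries

A game consists of a finite graph without dead ends, an initial vertex, an owner in {0,…,n} for each vertex, and an objective for each player. The objectives are:

- *reachability*: visit a target vertex;
- *safety*: never visit a bad vertex;
- *Büchi*: visit accepting vertices infinitely often;
- *co-Büchi*: visit bad vertices finitely often;
- *parity*: the least priority seen infinitely often is even;
- *Emerson–Lei*: a Boolean formula over statements "the set F is visited infinitely often". This includes Rabin, Streett and Muller objectives.

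Strategies are deterministic and may use unbounded memory. We identify a strategy of player 0 with the tree $T$ of histories compatible with it, so nodes of player 0 have one child. A *branch* is an infinite path from the root. We write $L(\pi)$ for the set of players who lose the branch $\pi$. "After $u$" always includes $u$.

Let $T_u$ be the subgame at node $u$, with objectives evaluated on whole branches. A profile in $T_u$ selects a child at every node. It is an NE if no player $i\ge1$ who loses its outcome can win by changing only his own choices. It is an SPE if it is an NE in $T_v$ for every $v$ after $u$. The tree $T$ is a *solution* if player 0 wins the outcome of every SPE of $T$. *NE-solutions* are defined likewise.

We use the following standard results.

1. Zero-sum games with Borel objectives are determined [14]. Every game on a tree with finitely many players and Borel win/lose objectives has an SPE [16].
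2. A player who wins a Rabin objective on a countable arena has a positional winning strategy [12].
3. A nondeterministic Büchi automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [15].
4. Zero-sum Emerson–Lei games are solvable in PSPACE [11]. With arena size $M$ and $k$ sets, latest appearance records solve them in time $(M\cdot k!)^{O(k)}$, times a polynomial in the formula.
5. Alternating polynomial space equals EXPTIME, and alternating exponential space equals 2EXPTIME [5]. The machines may be assumed to halt on all branches.

### Secure pairs and ranks

A pair $(u,j)$ is *secure* if player $j$ wins the outcome of every SPE of $T_u$. Thus $T$ is a solution exactly when $(\mathrm{root},0)$ is secure.

**Lemma 1.** Suppose an SPE outcome of $T_u$ visits, after $u$, a node of player $i\ge1$ that has a child $c$ with $(c,i)$ secure. Then $i$ wins this outcome.

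*Proof.* Otherwise $i$ gains by moving to $c$ and then following the equilibrium. ∎

Let $\pi$ be a branch through $u$. A *blocker of $\pi$ after $u$* is a secure pair $(c,i)$ such that:

- $i\in L(\pi)$;
- the parent of $c$ is owned by $i$ and lies on $\pi$ after $u$;
- $c$ is not on $\pi$, so that necessarily $i\geq1$.

The next lemma is a variant of the iterative characterisations of SPEs in [10, 2].

**Lemma 2.** The secure pairs can be given ordinal ranks with the following property. If $(u,j)$ is secure and $\pi$ is a branch through $u$ lost by $j$, then $\pi$ has a blocker $(c,i)$ after $u$ such that

$$\mathrm{rk}(c,i)<\mathrm{rk}(u,j)\quad\text{or}\quad i=j.$$

For reachability objectives, the alternative $i=j$ can be dropped.

*Proof.* We prove both versions together. At stage $\alpha$, give rank $\alpha$ to every unranked secure pair for which this satisfies the requirement, given the ranks assigned earlier.

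Consider a stage beyond all ranks ever assigned. Every secure pair $(u,j)$ that is still unranked has a branch $\pi(u,j)$ through $u$, lost by $j$, whose blockers after $u$ are all unranked. In the general version, none of these blockers belongs to $j$.

Suppose such a pair exists. Build a profile in $T_u$ that follows $\pi=\pi(u,j)$. Let $c$ be a child off $\pi$ of a node on $\pi$ after $u$, owned by $i$.

- If $(c,i)$ is a blocker, apply the construction recursively to $(c,i)$.
- Otherwise install an SPE of $T_c$. If $i\in L(\pi)$, choose one that $i$ loses, which is possible because $(c,i)$ is not secure.

Every node is handled after finitely many recursive steps. It remains to check the equilibrium condition at nodes on the prescribed branches.

Let $i\ge1$ lose such a branch and deviate from it. The play enters either an installed SPE that he loses, where he cannot gain, or a prescribed branch $\pi(c,i)$, which he also loses. In the general version, a second departure must enter an installed SPE that he loses. In the reachability version, if the play never enters an installed SPE, each of its prefixes lies on a branch lost by $i$, so it never visits his target.

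The profile is therefore an SPE lost by $j$. This contradicts the security of $(u,j)$. ∎

We put $\mathrm{rk}(u,j)=\infty$, above all ordinals, for insecure pairs.

## 3. Reachability: finitely many switches suffice

A *marking* of $T$ marks the root and at most one child of each node owned by a player $i\ge1$. A node is *active* if it has a marked child. The *beneficiary* of a marked node is the owner of its parent, or 0 for the root.

A marking is a *certificate* if every branch $\pi$ satisfies both conditions below.

- **(a)** It contains finitely many marked nodes.
- **(b)** If $c$ is a marked node on $\pi$ whose beneficiary loses $\pi$, then some active node on $\pi$ after $c$ has an owner who loses $\pi$.

**Proposition 3.** For reachability objectives, $T$ is a solution if and only if it has a certificate.

*Proof.* Given a certificate, we show that every marked node is secure for its beneficiary. If not, by (a) there is a counterexample $c$ with no counterexample strictly below it. Take an SPE outcome of $T_c$ lost by the beneficiary. By (b), it visits an active node after $c$ whose owner loses. The marked child of that node is secure for this owner, contradicting Lemma 1.

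Conversely, let $T$ be a solution, and use the ranks from the reachability version of Lemma 2. For a node $v$ of player $i\ge1$, put

$$\rho(v)=\min\{\mathrm{rk}(c,i)+1 : c\text{ is a child of }v,\ (c,i)\text{ is secure}\}.$$

Put $\rho(v)=\infty$ at nodes of player 0. For a set $p$ of players, define

$$h(u,p)=\sup_{\pi\ni u,\ L(\pi)=p}\ \min\{\rho(v): v\text{ is on }\pi\text{ after }u,\ \mathrm{owner}(v)\in p\}.$$

Here $\min\emptyset=\infty$ and $\sup\emptyset=0$. Lemma 2 gives

$$h(c,p)\le \mathrm{rk}(c,j)\qquad\text{if }(c,j)\text{ is secure and }j\in p.\tag{1}$$

Let $H(u,p)$ be the maximum of $h(c,p)$ over the children $c$ of $u$. By definition,

$$h(u,p)=\begin{cases}\min(\rho(u),H(u,p))&\text{if }\mathrm{owner}(u)\in p,\\ H(u,p)&\text{otherwise.}\end{cases}\tag{2}$$

From the root downwards, we define the marking and a *level* $B(u)$, which is a family of sets of players. We maintain $h(u,p)<\infty$ for all $p\in B(u)$. Start with $B(\mathrm{root})=\{p:0\in p\}$, for which the invariant follows from (1).

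Let $u$ be owned by $i$. Make $u$ active exactly when some $p\in B(u)$ satisfies $i\in p$ and $h(u,p)=\rho(u)$. In that case $\rho(u)<\infty$. Mark a child $c^*$ with $\mathrm{rk}(c^*,i)+1=\rho(u)$, and put

$$B(c^*)=B(u)\cup\{q:i\in q\},\qquad B(c)=B(u)\setminus\{q:i\in q\}\quad(c\ne c^*).$$

If $u$ is not active, its children inherit $B(u)$.

By (1), $h(c^*,q)<\rho(u)$ whenever $i\in q$. Moreover, for every child $c$ of $u$,

$$h(c,q)\le h(u,q)\qquad\text{for all }q\in B(u)\cap B(c).\tag{3}$$

Indeed, if $i\notin q$ or $u$ is inactive, then $h(u,q)=H(u,q)$. Otherwise $c=c^*$, and $h(c^*,q)$ is bounded by both terms of the minimum in (2). So the invariant is preserved.

For (a), consider the finite multiset of ordinals $\{h(u,q):q\in B(u)\}$. By (3), it does not increase in the multiset order when we enter an unmarked node. It strictly decreases when we enter a marked node: the value $h(u,p)=\rho(u)$ decreases, no retained value increases, and all new values are below $\rho(u)$. The multiset order is well founded [9], so (a) holds.

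For (b), let $c$ be marked on $\pi$, with beneficiary in $p=L(\pi)$. Then $p\in B(c)$. Suppose no active node on $\pi$ after $c$ has its owner in $p$. Then $p$ stays in the level along $\pi$. By (3), $h(v,p)$ is eventually a constant ordinal $\alpha$.

By the definition of $h$, some node $v$ in this final part of $\pi$ has its owner in $p$ and satisfies $\rho(v)\le\alpha$. By (2), also $\alpha=h(v,p)\le\rho(v)$. Hence $v$ is active, a contradiction. ∎

**Upper bound in Theorem B.** Consider the following zero-sum game. System moves at vertices of player 0. At any other vertex, System marks at most one successor, and an opponent then moves. A strategy of System is precisely a tree with a marking.

Record the set $R$ of players who have reached their targets. For each $j$, also record the set $S_j$ of owners of active nodes seen after the latest marked node with beneficiary $j$, if there is one.

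Under (a), these records stabilise. It suffices to check (b) at the last mark of each beneficiary. So (a) and (b) hold exactly when, from some point on, no marked node is entered and $S_j\not\subseteq R$ for every $j\notin R$ with $S_j$ defined.

This is a co-Büchi game of size $|G|^{O(1)}2^{O(n^2)}$, which can be solved in time polynomial in its size. ∎

## 4. Simulating Boolean programs

A *Boolean program* is a flowchart with assignments $r:=e$ for $e\in\{0,1\}$, tests of variables, existential and universal choices, and the instructions `accept` and `reject`. It begins by initialising all variables.

We turn it into a game with the following players besides 0:

- $a$, who has the same objective as 0;
- $z$, who wins every play;
- an auxiliary player $s$;
- players $w_{r,0}$ and $w_{r,1}$ for each variable $r$.

Write $[p]$ for a sink, owned by $z$, at which exactly the players in $p$ lose. In this section and the next we omit 0 from loser sets, since he loses exactly when $a$ does.

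We use three gadgets.

- **Kill$(j)$** is a vertex of $j$, who may move to $[\emptyset]$ or continue. By Lemma 1, $j$ wins every SPE outcome passing through it.
- **Pass$(i,j)$** is a vertex of $j$, who may move to $[\{i,j,s\}]$ or continue into a Kill$(s)$. We call this Kill$(s)$ node the *anchor* of the gadget, or a *$j$-anchor*.
- **Create$(j)$** is a vertex of $a$, who may move to $[\{a\}]$ or continue into a Pass$(a,j)$.

Instructions are translated as follows.

- The assignment $r:=e$ becomes Kill$(w_{r,1-e})$ followed by Create$(w_{r,e})$.
- At a test of $r$, player 0 chooses an answer $e$. Then $z$ may move to $[\{w_{r,1-e}\}]$ or continue with the code for answer $e$.
- Existential choices belong to 0, and universal choices to $z$.
- The instructions `accept` and `reject` become $[\emptyset]$ and $[\{a\}]$.

A tree is *honest* if every test in it is answered with the value last assigned.

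Section 5 adds further players, called *bank players*, and further code. It gives $a$ and the $w$'s no vertices and no losing sinks outside Create gadgets and the instructions above. The next two lemmas also cover that extension.

**Lemma 4.** If $T$ is a solution, then it contains no `reject` node, the anchor of every Create$(j)$ is secure for $j$, and $T$ is honest.

*Proof.* When a branch continues at a node of $a$, the other child is $[\{a\}]$, which is not secure for $a$. So a branch ending at `reject` would be lost by 0 and have no blocker, contrary to Lemma 2.

Consider a Create$(j)$, and let $v$ be its Pass node. The branch that ends at the sibling $[\{a\}]$ of $v$ has only one possible blocker, $(v,a)$. So $(v,a)$ is secure. The branch that moves from $v$ to $[\{a,j,s\}]$ has only one possible blocker after $v$, namely the anchor paired with $j$. So the anchor is secure for $j$.

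Finally, suppose a test answers $1-e$ although the last assignment was $r:=e$, with anchor $u$. Consider the branch ending in the sink $[\{w_{r,e}\}]$ of this test. It meets no node of $w_{r,e}$ after $u$, so it has no blocker after $u$. This contradicts the security of $(u,w_{r,e})$. ∎

**Lemma 5.** Let $T$ be honest and contain no `reject` node. Suppose that:

- every branch that reaches no sink is won by $a$ and by all the $w$'s;
- for every bank player $j$, the anchor of every Create$(j)$ is secure for $j$.

Then $T$ is a solution.

*Proof.* Let $u$ be the anchor of a Create$(w)$, where $w=w_{r,e}$. An SPE outcome of $T_u$ lost by $w$ must end in $[\{a,w,s\}]$ or $[\{w\}]$. The first is excluded by the Kill$(s)$ at $u$. By honesty, the second requires an intervening assignment $r:=1-e$, and is excluded by its Kill$(w)$. So the anchors of all Create gadgets are secure.

Fix an SPE of $T$, and let $a$ deviate by always continuing. The resulting play does not end in a sink $[\{a,j,s\}]$, because at the preceding node $j$ follows the SPE and has a secure child. Nor does it end in $[\{a\}]$. So $a$ wins this play. He must therefore win the equilibrium outcome, and so does player 0. ∎

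**Lower bound in Theorem B.** An alternating polynomial-space machine, on a given input, is described by a Boolean program of polynomial size that always terminates. Give each player other than $z$ the sinks where he wins as targets, and give $z$ all vertices.

Every branch of an honest tree reaches a sink. By Lemmas 4 and 5, a solution exists exactly when the machine accepts. ∎

## 5. The 2EXPTIME lower bound

Fix an alternating exponential-space machine and an input. We use the usual normal form:

- Configurations are words $C\in\Gamma^N$, where $N=2^k$ and $k$ is polynomial in the input length.
- Existential and universal steps alternate, and each chooses some $d\in\{0,1\}$.
- The next configuration is $C'[m]=f_d(C[m-1],C[m],C[m+1])$, with indices modulo $N$. Halting configurations repeat.

The machine accepts exactly when the existential player can avoid all symbols carrying the rejecting state. Encode pairs $(m,\gamma)$ injectively as strings $\langle m,\gamma\rangle\in\{0,1\}^K$, with $K=k+O(1)$.

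### 5.1 Construction

There are two *banks* $\beta\in\{0,1\}$. Bank $\beta$ consists of a player $t^\beta$ and players $b^\beta_{\ell,e}$, for $1\le\ell\le K$ and $e\in\{0,1\}$. For $x\in\{0,1\}^K$, put

$$p^\beta_x=\{t^\beta\}\cup\{b^\beta_{\ell,x_\ell}:1\le\ell\le K\}.$$

We store a string $x$ by making it impossible for a solution to offer the loser set $p^\beta_x$.

**Probes.** The instruction Probe$^\beta$ takes as its argument the value of a vector $x$ of program variables. It is a vertex of $z$, who may continue or enter a *side region* from which there is no return.

For safety and co-Büchi objectives, the side region first tests each $x_\ell$ and executes Kill$(b^\beta_{\ell,1-x_\ell})$. Then $z$ runs forever through a cycle of $K$ binary choices. Option $e$ of the $\ell$-th choice is a vertex that is bad exactly for $t^\beta$ and $b^\beta_{\ell,e}$. No other non-sink vertex of the game is bad for anyone.

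For Büchi objectives, the side region repeats the following forever: for each $\ell$, test $x_\ell$ and visit a vertex accepting for $b^\beta_{\ell,1-x_\ell}$. Apart from this, the non-sink vertices of the region are not accepting for players of bank $\beta$. In all other cases, non-sink vertices of the game are accepting.

In each version, a play that stays in the side region without reaching a sink is lost by $t^\beta$, and by nobody outside bank $\beta$. A play that enters neither a sink nor a side region is won by everyone. In an honest tree, each probe has two further properties.

- **(P1)** Some branch entering its side region has loser set $p^\beta_x$ and meets no node of a member of $p^\beta_x$ in that region.
- **(P2)** Every SPE outcome that enters its side region and is lost by $t^\beta$ has loser set $p^\beta_x$.

In the Büchi version, the only branch that avoids the sinks has loser set $p^\beta_x$, which gives both properties. In the other versions, (P1) holds by always choosing option $x_\ell$. For (P2), at least one player of each pair $b^\beta_{\ell,0},b^\beta_{\ell,1}$ loses, and the Kill gadgets exclude $b^\beta_{\ell,1-x_\ell}$.

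**Filters.** For $j=b^\beta_{\ell,e}$, the gadget Filter$(j)$ is a vertex of $j$ with two successors. One is its *exit*. The other is a vertex of $z$, who may move to the same exit or continue. The exit is the first vertex of this code:

```
Pass(j, t^β)
z chooses m' in {0,...,N-1}
if m' < m then (m := m'; goto Cell) else accept
```

**The program.** It runs in rounds $\tau=0,1,\dots$. Round $\tau$ uses the copy of the following code with $\beta=\tau\bmod2$. A flag records whether $\tau=0$.

```
Round: if τ > 0, choose d (player 0 for an existential step, else z)
       Kill(t^β); m := 0
New:   Create(t^β)
Cell:  if τ = 0 then γ := symbol m of the initial configuration
       else
          for δ = -1, 0, 1:
             player 0 chooses γ_δ in Γ
             for each γ' ≠ γ_δ:  x := <m+δ, γ'>; Probe^(1-β)
          γ := f_d(γ_-1, γ_0, γ_1)
       if γ is rejecting then reject
       x := <m, γ>
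       for ℓ = 1,...,K:  Filter(b^β_(ℓ, 1-x_ℓ))
       if m < N-1 then (m := m+1; goto New) else start the next round
```

The `for` loops are unrolled, and each filter is selected by testing $x_\ell$. All arithmetic has flowcharts of polynomial size. The game can therefore be built in polynomial time.

The choices of $d$ along a path determine the true configurations $C_0,C_1,\dots$.

### 5.2 If the machine accepts, there is a solution

Let player 0 answer tests honestly, choose $d$ by a winning strategy, and always declare $\gamma_\delta=C_{\tau-1}[m+\delta]$. The tree has no `reject` node. By Lemma 5, it suffices to show that every $t^\beta$-anchor is secure for $t^\beta$.

Fix a round $\tau$, and write $t=t^\beta$. For a $t$-anchor $u$ of this round with current counter $m$, put $\mu(u)=m+1$ if $u$ belongs to a Create, and $\mu(u)=m$ if it belongs to an exit. The next visit to `Cell`, if there is one, has counter less than $\mu(u)$. We use induction on $\mu(u)$.

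First note that a player $j=b^\beta_{\ell,e}$ loses only when $t$ loses. Suppose the anchor of an exit of Filter$(j)$ is secure for $t$. By Lemma 1, the exit is then secure for $t$, and hence also for $j$.

Suppose now that an SPE outcome $\pi$ of $T_u$ is lost by $t$. Because of the Kill$(s)$ at $u$, it does not end in the sink of a Pass gadget. So it enters the side region of a Probe$^\beta$. Because of the Kill$(t)$ in round $\tau+2$, this probe is in round $\tau+1$. By (P2) and the truthful declarations,

$$L(\pi)=p^\beta_y,\qquad\text{where }y=\langle m',\gamma'\rangle\text{ and }\gamma'\ne C_\tau[m'].$$

In particular, $\pi$ completes round $\tau$. Consider its first execution of `Cell` after $u$, with counter $m<\mu(u)$. By induction, every exit in this execution is secure both for $t$ and for the owner of its filter. So $\pi$ takes none of these exits, and passes all $K$ filters for $x=\langle m,C_\tau[m]\rangle$.

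Since $x\ne y$, some $\ell$ has $y_\ell=1-x_\ell$. The owner of the $\ell$-th filter then loses $\pi$, although he has a secure child. This contradicts Lemma 1. ∎

### 5.3 If there is a solution, the machine accepts

Let $T$ be a solution. Lemma 4 applies to it. Fix ranks as in Lemma 2.

Let $u$ be a $t^\beta$-anchor and $v$ a descendant. We say that *$u$ guards $x$ up to $v$* if $(u,t^\beta)$ is secure and the following holds. Whenever a node on the path from $u$ to $v$, excluding $v$, is owned by some $j\in p^\beta_x$, its child $c$ off the path satisfies one of these conditions:

- $(c,j)$ is insecure; or
- $j\ne t^\beta$ and $\mathrm{rk}(c,j)\ge\mathrm{rk}(u,t^\beta)$.

We then say that $x$ is *stored in bank $\beta$ at $v$*.

**Lemma 6 (reading).** If $x$ is stored in bank $\beta$ at $v$, then no Probe$^\beta$ with argument $x$ is reachable from $v$ along a path without nodes of bank $\beta$.

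*Proof.* Otherwise (P1) gives a branch through the guarding anchor $u$ with loser set $p^\beta_x$. Every blocker of this branch after $u$ belongs to a player other than $t^\beta$ and has rank at least $\mathrm{rk}(u,t^\beta)$. This contradicts Lemma 2. ∎

**Lemma 7 (writing).** Let $v_0$ be a Kill$(t^\beta)$ node of round $\tau$. Suppose every execution of `Cell` below $v_0$ in this round computes $\gamma=C_\tau[m]$. Then there is a node below $v_0$, at the start of round $\tau+1$, at which all the strings

$$\xi_m=\langle m,C_\tau[m]\rangle,\qquad 0\le m<N,$$

are stored in bank $\beta$.

*Proof.* Write $t=t^\beta$. A *stack* is a tuple $(u_0,\dots,u_m;v)$ such that:

- $v$ is a node below $v_0$ in this round, at label `Cell`, with counter $m$;
- each $u_i$ guards $\xi_i$ up to $v$.

Put $r_i=\mathrm{rk}(u_i,t)$. The *weight* of the stack is the $N$-tuple $(r_0,\dots,r_m,\infty,\dots,\infty)$.

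A secure $t$-anchor guards every string up to the next visit to `Cell`, since no bank node occurs in between. So the first Create$(t)$ of the round gives a stack with $m=0$. The lexicographic order on weights is a well-order. Choose a stack of least weight.

Follow the execution of `Cell` from $v$, avoiding sinks, side regions and exits. This is possible because $T$ has no `reject` node. The only nodes of bank $\beta$ on this path are the $K$ filter nodes.

*Claim: at each of these filters, with owner $j$, both children $c$ satisfy $\mathrm{rk}(c,j)\ge r_i$ for all $i<m$.*

Suppose not, and take the first filter where this fails. Let $c$ be its child of least rank for $j$. Let $i<m$ be least with $\mathrm{rk}(c,j)<r_i$. Either $c$ is an exit node or it has one as a child. Call this exit node $o$, and let $u'$ be its anchor.

The branch through $c$ and $o$ into $[\{j,t,s\}]$ is lost by $j$. Its only possible blocker after $c$ is $(u',t)$. Since $t\ne j$, Lemma 2 gives

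$$\mathrm{rk}(u',t)<\mathrm{rk}(c,j)<r_i.$$

Continue from $u'$, letting $z$ choose $m'=i$, to a node $v'$ at `Cell`. The anchor $u'$ guards $\xi_i$ up to $v'$. For $i'<i$, the anchor $u_{i'}$ still guards $\xi_{i'}$ up to $v'$, as we check at each new node of bank $\beta$:

- At the earlier filters, both children have rank at least $r_{i'}$.
- At the chosen filter, the child off the path has rank at least $\mathrm{rk}(c,j)\ge r_{i'}$.
- At $o$, the child off the path is a sink lost by $t$.

So $(u_0,\dots,u_{i-1},u';v')$ is a stack of smaller weight. This contradiction proves the claim.

By the claim, $u_0,\dots,u_{m-1}$ keep guarding their strings through all the filters. So does $u_m$, because none of these filters is owned by a member of $p^\beta_{\xi_m}$.

Suppose $m<N-1$, and continue through the next Create$(t)$. At its only bank node, the child off the path is a sink lost by $t$. Its anchor is secure by Lemma 4. Appending this anchor gives a stack whose weight has an ordinal in place of the first $\infty$, contradicting minimality.

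Hence $m=N-1$, and all the strings are stored when the round ends. ∎

We now extract a winning strategy for the existential player of the machine. We maintain a node at the start of round $\tau+1$ at which all strings $\langle m,C_\tau[m]\rangle$ are stored in bank $\tau\bmod 2$. For $\tau=0$, such a node exists by honesty and Lemma 7.

From the current node, proceed to the choice of $d$. For an existential step, use the choice made in $T$. For a universal step, follow the opponent's choice.

Outside side regions, round $\tau+1$ has no node of bank $\tau\bmod2$. By Lemma 6, no probe of this round below the current node has an argument $\langle m,C_\tau[m]\rangle$. A false declaration $\gamma_\delta$ would lead to just such a probe. So all these declarations are true, and Lemma 7 supplies the next node.

In every round, the path we construct executes `Cell` with every counter value. Since $T$ has no `reject` node, no configuration contains a rejecting symbol. The machine therefore accepts.

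This proves the lower bounds in Theorem A, since Büchi objectives are parity objectives. ∎

## 6. Upper bounds for parity objectives

Membership in 2EXPTIME is due to [4]. We give a construction that also yields the sharper bounds of Theorem C. Safety objectives reduce to co-Büchi objectives by recording who has already lost, which multiplies the graph size by $2^{n+1}$. So assume parity objectives with at most $D$ priorities.

We use a Prover–Challenger game of the kind used in [3, 4]. As in the automaton of [1] for "from every node, some branch satisfies $\varphi$", witness branches are restarted along the play, and a flag records the restarts.

Fix $T$. Positions are triples $(u,p,j)$ with $j\in p\subseteq\{0,\dots,n\}$. Prover chooses an initial position $(\mathrm{root},p,0)$. From $(u,p,j)$, play proceeds as follows.

- If the owner $i$ of $u$ lies in $p\setminus\{0\}$, Challenger may *challenge* by choosing a child $c$. Prover then chooses $q\ni i$, and play moves to $(c,q,i)$.
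- If there is no challenge, Prover chooses a child $c$, and play moves to $(c,p,j)$.

A play traces a branch $\pi$. Prover wins if both conditions below hold.

- **(I)** If the third component is eventually a constant $j$, then $j\in L(\pi)$.
- **(II)** If there are finitely many challenges, then $L(\pi)$ is contained in the final set $p$.

**Lemma 8.** Prover wins if and only if $T$ is not a solution.

*Proof.* Given an SPE lost by 0, Prover follows it and announces the loser set of its outcome from the current node. This is legal, because a player who loses from his own node also loses from each of its children. Condition (II) is immediate. If the third component is eventually $j\ge1$, then from a node where $j$ loses, only $j$ deviates from the SPE, so he loses. If it stays 0, there are no challenges and 0 loses. Thus (I) holds.

Conversely, take a winning strategy of Prover, and build a profile recursively. From a position $(u,p,j)$, prescribe the branch $\pi$ that she produces if there are no further challenges. Then $j\in L(\pi)\subseteq p$. At a child off $\pi$ whose parent is owned by a member of $p$, recurse from her answer to the corresponding challenge. At every other child off $\pi$, install any SPE.

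Suppose $i\ge1$ loses a prescribed branch and deviates from it. Each of his departures is a challenge, after which the announced set again contains $i$. So the resulting branch is traced by a play consistent with Prover's strategy whose third component is eventually $i$. By (I), he loses. The profile is thus an SPE, and player 0 loses its outcome. ∎

Challenger's objective is a finite disjunction of conditions of two forms:

- the third component is eventually always $j$, and $j$ wins $\pi$;
- eventually there are no challenges and $i\notin p$, and $i$ loses $\pi$.

Each is a conjunction of a co-Büchi condition and a parity condition, so his objective is a Rabin condition. Hence $T$ is a solution exactly when Challenger has a positional winning strategy. Such a strategy labels each node with a function $\lambda$ that maps each pair $(p,j)$ to a legal challenge or to "no challenge".

Now define a zero-sum game on $G$. At each vertex, with owner $i$, System announces such a function $\lambda$. A successor $v'$ is then chosen, by System if $i=0$ and by the opponent otherwise. This step determines transitions between pairs:

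- If $\lambda(p,j)$ is "no challenge", there is a transition $(p,j)\to(p,j)$.
- If $\lambda(p,j)=v'$, there are flagged transitions $(p,j)\to(q,i)$ for all $q\ni i$.

A *thread* is an infinite sequence of these transitions starting from some $(p,0)$. System wins a play $\pi$ if no thread satisfies (I) and (II), reading flags as challenges.

A strategy of System is a tree together with a positional strategy of Challenger. The threads are exactly the plays consistent with the latter. So System wins if and only if a solution exists.

Fix a set $L$ of players. A Büchi automaton with $2^{O(n)}$ states recognises that some thread satisfies (I) and (II) with $L$ in place of $L(\pi)$. Its alphabet, the set of possible transition relations, depends only on $n$. Determinise it to a parity automaton $\mathcal D_L$, and take the product of the game with all $2^{n+1}$ of these automata. The winning condition becomes

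$$\bigwedge_L\big(L(\pi)=L\ \Rightarrow\ \mathcal D_L\text{ rejects}\big).$$

This is an Emerson–Lei game with an arena of size $|G|^{2^{O(n)}}$. It has $2^{O(n)}+(n+1)D$ sets and a formula of size $2^{O(n)}D^{O(1)}$. It can be solved in doubly exponential time in general, in polynomial space for fixed $n$, and in polynomial time for fixed $n$ and $D$.

This completes Theorem A and the upper bounds in Theorem C. ∎

## 7. PSPACE-hardness with five environment players

We reduce from quantified Boolean formulas with a matrix in conjunctive normal form. Testing the consistency of repeated assignments in the limit follows ideas of [6, 11]. Here we must do so with a constant number of parity conditions.

After each universal variable, insert an existential copy, and let the clauses mention the copy in place of the original. Let $y_1,\dots,y_M$ be the resulting ordered variables.

Players ∃ and ∀ play infinitely many rounds. In each round, they assert values for their own variables in order. The arena forces each copy to take the value just given to its original. Then ∀ chooses a clause, and ∃ asserts one of its literals. Immediately after every assertion, the other player may *record* the asserted literal by visiting a special vertex.

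If nothing is recorded infinitely often, ∃ wins. Otherwise let $y$ be the least variable recorded infinitely often. The owner of $y$ loses if both of its literals are recorded infinitely often, and wins otherwise.

**The winner of the formula wins this game.** In each round, he follows a fixed winning strategy for the formula. If he is ∃, he chooses a true literal at the end. If he is ∀, he chooses a false clause. He records an assertion of his opponent exactly when it is the first for that variable or differs from the last one recorded.

If he is ∀, his opponent contradicts herself in every round, so $y$ exists. If $y$ belongs to the opponent, its recorded literals alternate, so the opponent loses. If $y$ is his own, all earlier variables of the opponent are eventually constant. His assertions about $y$ are then eventually constant too, so he wins.

For a set $X$ of literals, let $P(X)$ be the following condition: either $y$ does not exist, or some literal of $y$ in $X$ is recorded infinitely often. This is a parity condition. Give a recorded literal of $y_\ell$ priority $2\ell$ if it is in $X$ and $2\ell+1$ otherwise, and give all other vertices priority $2M+2$.

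Let $X_\forall,X_\exists,X_+,X_-$ be the sets of universal, existential, positive and negative literals. Put

$$A=P(X_\forall),\qquad B^\pm=P(X_\pm),\qquad U^\pm=P(X_\exists\cup X_\pm).$$

Then $U^\pm$ is equivalent to $A\Rightarrow B^\pm$. Player ∃ wins exactly when $A\Leftrightarrow(B^+\wedge B^-)$, that is, when

$$U^+\wedge U^-\wedge\big((B^+\wedge B^-)\Rightarrow A\big).\tag{4}$$

Let player 0 play for ∃. Let player 5, who always wins, play for ∀. Give players 0, 1, 2, 3, 4 the objectives $A,B^+,B^-,U^+,U^-$ respectively.

Before the entry $v_5$ of this arena, put a path $v_1v_2v_3v_4$, with $v_i$ owned by $i$. At these four vertices the owner may instead move to $[\emptyset]$, $[\emptyset]$, $[\{0,3\}]$ and $[\{0,4\}]$ respectively. Call the branches through $v_5$ *main* branches.

Suppose all main branches of $T$ satisfy (4). No NE ends in $[\{0,3\}]$ or $[\{0,4\}]$, because player 3 or 4 would win by continuing. An NE with a main outcome is won by players 1 and 2, who could otherwise exit. By (4), it is won by 0. So $T$ is an NE-solution, and hence a solution.

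Conversely, suppose $T$ is a solution. Lemma 2, applied to the two losing sinks, shows that $(v_5,4)$ and $(v_4,3)$ are secure. A main branch has no blocker after $v_5$, so it is won by 4. It then has no blocker after $v_4$, so it is won by 3. If it is also won by 1 and 2, it has no blocker at all, so it is won by 0. Thus every main branch satisfies (4).

Both synthesis problems therefore have a positive answer exactly when the formula is true. Adding idle players covers $n>5$. This completes Theorem C. It also gives the lower bounds in Theorem D, since parity conditions are special cases of the other three classes. ∎

## 8. Nash equilibria in polynomial space

Let the objectives be Emerson–Lei conditions. We use a zero-sum game that is essentially that of [7, 8], and solve it one level at a time.

Each player $i\ge1$ has a status in $\{0,1,2\}$, initially 0. System moves at vertices of player 0, and an opponent moves elsewhere. At a vertex of $i$, System may first raise the status of $i$ from 0 to 1. If the status is now 1, System recommends a successor. If the opponent moves elsewhere, the status becomes 2.

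System wins if both conditions below hold for the final statuses:

- every player with status 1 wins;
- player 0 wins, or some player with status 2 loses.

Suppose System has a winning strategy, and let $T$ be the induced tree. An NE outcome lost by 0 would have a loser with status 2. This player could instead follow all recommendations, keep status 1, and win. So $T$ is an NE-solution.

Conversely, let $T$ be an NE-solution. System follows $T$. It raises the status of $i$ at the first node of $i$ from which $i$ can force a win in $T$, and then recommends a fixed winning strategy. Players with final status 1 therefore win.

Let $\pi$ be a branch lost by 0. Some loser $i\ge1$ owns a node on $\pi$ from which he can force a win. Otherwise, by determinacy, following $\pi$ and punishing the first deviator would be an NE. The final status of $i$ is neither 0 nor 1, so it is 2. Hence System wins.

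The status vector only increases, and it does so at most $2n$ times. For a fixed vector, the positions form an Emerson–Lei game of polynomial size, with polynomially many exits to larger vectors. Evaluate these exits recursively, one at a time. Since the objectives do not depend on finite prefixes, each exit can be replaced by a winning or losing sink. Then solve the resulting game in polynomial space.

The recursion has depth at most $2n+1$, so the whole algorithm uses polynomial space. This proves Theorem D. ∎

## References

1. R. Bloem, R. Ehlers, R. Könighofer. Cooperative reactive synthesis. ATVA 2015.
2. L. Brice, J.-F. Raskin, M. van den Bogaard. On the complexity of SPEs in parity games. CSL 2022.
3. V. Bruyère, C. Grandmont, N. Meunier, J.-F. Raskin. Subgame perfection in graph games with ω-recognizable preference relations. arXiv:2609.22906, 2026.
4. V. Bruyère, J.-F. Raskin, A. Reynouard, M. Van Den Bogaard. The non-cooperative rational synthesis problem for SPEs and ω-regular objectives. CONCUR 2025. arXiv:2412.08547.
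5. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. J. ACM 28, 1981.
6. K. Chatterjee, T. Henzinger, N. Piterman. Generalized parity games. FoSSaCS 2007.
7. R. Condurache, E. Filiot, R. Gentilini, J.-F. Raskin. The complexity of rational synthesis. ICALP 2016.
8. R. Condurache, Y. Oualhadj, N. Troquard. The complexity of rational synthesis for concurrent games. CONCUR 2018.
9. N. Dershowitz, Z. Manna. Proving termination with multiset orderings. Commun. ACM 22, 1979.
10. J. Flesch, A. Predtetchinski. A characterization of subgame-perfect equilibrium plays in Borel games of perfect information. Math. Oper. Res. 42, 2017.
11. P. Hunter, A. Dawar. Complexity bounds for regular games. MFCS 2005.
12. N. Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. Ann. Pure Appl. Logic 69, 1994.
13. O. Kupferman, G. Perelli, M. Vardi. Synthesis with rational environments. Ann. Math. Artif. Intell. 78, 2016.
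14. D. Martin. Borel determinacy. Ann. of Math. 102, 1975.
15. N. Piterman. From nondeterministic Büchi and Streett automata to deterministic parity automata. Log. Methods Comput. Sci. 3, 2007.
16. M. Ummels. Rational behaviour and strategy construction in infinite multiplayer games. FSTTCS 2006.
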